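\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.05in]{geometry}

\newcommand{\EE}{\mathbb{E}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\aA}{\mathcal{A}}
\newcommand{\nN}{\mathcal{N}}
\newcommand{\sA}{\mathsf{A}}
\newcommand{\fh}{\mathfrak{h}}
\newcommand{\e}{\varepsilon}
\newcommand{\vp}{\varphi}
\newcommand{\ind}{\mathbf{1}}
\renewcommand{\le}{\leqslant}
\renewcommand{\ge}{\geqslant}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\dist}{dist}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prp}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{exa}[thm]{Example}
\numberwithin{equation}{section}
\allowdisplaybreaks

\begin{document}
\title{Metastability of dynamical systems with strange attractors\\
under heavy-tailed L\'evy noise}
\author{Claude}
\date{Autonomous unpublished manuscript}
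\maketitle

\begin{abstract}
We study a flow in $\RR^d$ with finitely many attractors, perturbed by small multiplicative L\'evy noise with regularly varying tails. H\"ogele and Pavlyukevich showed that for uniquely ergodic attractors the rescaled system converges to a Markov chain. We prove metastability for a class which also contains all hyperbolic and singular hyperbolic attractors, among them the Lorenz attractor. These carry infinitely many ergodic measures, and we show that the SRB measure determines both the transition rates and the metastable states, for every initial point in the domains of attraction. The noise may be degenerate and its L\'evy measure may be atomic. It only has to excite the unstable modes of the linearized flow, and this condition cannot be dropped. The theorem also covers the longer time scales on which a transition needs several large jumps, and it gives the limit law of the time averages along single trajectories. The examples are Axiom~A flows and a pair of Lorenz attractors driven by a scalar stable process.
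\end{abstract}

\section{Introduction}

Let $\dot u=f(u)$ be a differential equation in $\RR^d$ with attractors $K^1,\dots,K^\kappa$ and domains of attraction $D^1,\dots,D^\kappa$. Under a noise of small intensity $\e$, a trajectory stays near one attractor for a long time and then moves quickly to another. To describe this \emph{metastable} behavior one has to find the law of the transitions and the statistics of the trajectory between them. Following Galves, Olivieri and Vares \cite{GOV}, we read off the latter from time averages over windows that are short compared with the transition times.

For heavy-tailed noise the two questions are linked. Transitions are caused by large jumps, and the place where a jump lands depends on the place where it starts. The rates are therefore averages over the attractor. If the attractor has only one invariant measure, it is clear which average to take. In this article we treat chaotic attractors, where the noise has to select the measure.

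\subsection{The attractors under consideration}

H\"ogele and Pavlyukevich \cite{HP14,HP} assume that the time averages of the flow converge to a measure $P^\iota$, uniformly on compact subsets of $D^\iota$. Their main examples are stable points and limit cycles. Integrating the assumed convergence against an invariant probability measure on $K^\iota$ shows that this measure equals $P^\iota$. Thus the assumption excludes every attractor which contains two periodic orbits.

We admit, in addition, attractors with a contracting dominated direction on which an entropy inequality singles out one invariant measure. By the theorems of Bowen and Ruelle \cite{BR} and of Leplaideur and Yang \cite{LepY}, these include the hyperbolic and the singular hyperbolic attractors in any dimension. The distinguished measure is then the Sinai--Ruelle--Bowen (SRB) measure.

The SRB measure describes Lebesgue almost every deterministic orbit near the attractor. This does not settle the behavior of the perturbed system, which separates from its deterministic orbit after a time of order $\log(1/\e)$, long before the first transition.

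\subsection{Selection of the invariant measure in the Gaussian case}

For Gaussian noise the transition times are exponentially large, and their logarithmic order is given by the quasipotential \cite{FW}. The convergence of stationary laws to the SRB measure is a separate question, known as \emph{stochastic stability}. For hyperbolic attractors it was established by Kifer \cite{Ki} and Young \cite{Yo}. Kifer also treated a geometric Lorenz model, and Metzger and Morales \cite{MM} treat singular hyperbolic attractors under elliptic diffusions. An impulsive forcing of the Lorenz flow is studied in \cite{GV}. Cowieson and Young \cite{CY} identified zero-noise limits through their entropy, see also \cite{Mi}, and we adopt this strategy.

The results for diffusions and random maps rely on transition densities or on related absolute continuity assumptions. Regular variation of a L\'evy measure provides no such information. The measure may be carried by a lattice or by a single line.

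\subsection{Time scales and transition rates in the regularly varying L\'evy case}

Let $h_\e$ be the intensity of the jumps of the noise of size at least $1/\e$. Imkeller and Pavlyukevich \cite{IP} obtained a limiting Markov chain on the time scale $1/h_\e$ in dimension one, and \cite{HP} extends this to the attractors described above. More recently Wang and Rhee \cite{WR1,WR2} studied heavy-tailed recursions with truncated steps near stable points. There an exit may need several large jumps, and the limiting chain lives on the wells which need the most. All these results concern uniquely ergodic attractors.

Theorem \ref{thm:main} below gives the limiting chain for chaotic attractors, both when one jump suffices and when several are needed. For instance, for additive noise with L\'evy measure $|z|^{-d-\alpha}dz$, the rate from $D^\iota$ to $D^j$ on the time scale $\e^{-\alpha}$ is
\[
\int_{K^\iota}\int_{D^j}\frac{dz}{|z-y|^{d+\alpha}}\,P^\iota(dy),\qquad P^\iota\text{ the SRB measure of }K^\iota .
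\]
The averaged form of the rates is due to \cite{HP14,HP}. The form of the rates for several jumps, and the elimination of the fast states, follow \cite{WR1,WR2}.

The main new step is Theorem \ref{thm:erg}: from every starting point in $D^\iota$, the perturbed trajectory equidistributes with respect to $P^\iota$ over times much longer than $\log(1/\e)$. We prove it by following the Shannon entropy of the position, rounded to precision $\e$. At this precision the equation can be linearized, so that absolute continuity is needed only for the linearized noise and only in the unstable directions. It is supplied by the jump \emph{times}. Smoothing by jump times is a known device, see \cite{Ku,NS,Si}. The comparison of noisy and deterministic itineraries goes back to \cite{Ki}, and the entropy balance resembles the one behind data rate theorems in control theory \cite{NE}.

\section{Object of study and main result}

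\subsection{Deterministic dynamics}

Let $f\in C^2(\RR^d,\RR^d)$ have the local flow $\vp$. An \emph{attractor} is a nonempty compact invariant set $K$ which attracts one of its neighborhoods uniformly. Then $K$ is Lyapunov stable, its domain of attraction $D$ is open, and compact sets $A\subset D$ are attracted uniformly. In particular
\[
A^+:=K\cup\bigcup_{t\ge0}\vp_t(A)
\]
is a compact subset of $D$. We write $\fh(\varrho)$ for the Kolmogorov--Sinai entropy of $\vp_1$ with respect to an invariant probability measure $\varrho$.

\medskip\noindent\textbf{(D.1)} The sets $K^1,\dots,K^\kappa$ are disjoint attractors with domains $D^1,\dots,D^\kappa$.

\medskip\noindent\textbf{(D.2)} Each $K^\iota$ is of one of the following two types.
\begin{enumerate}
\item[(a)] It carries exactly one $\vp$-invariant probability measure $P^\iota$.
\item[(b)] There are a continuous $D\vp$-invariant splitting $\RR^d=E_x\oplus F_x$, $x\in K^\iota$, into nonzero subspaces, and constants $C,c>0$, such that for $t\ge0$
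\[
\|D\vp_t|_{E_x}\|\le Ce^{-ct},\qquad \|D\vp_t|_{E_x}\|\,\|(D\vp_t|_{F_x})^{-1}\|\le Ce^{-ct}.
\]
Moreover, exactly one $\vp$-invariant probability measure $\varrho=P^\iota$ on $K^\iota$ satisfies
\begin{equation}\label{eq:ent}
\fh(\varrho)\ge\int\log\big|\det D\vp_1|_{F_x}\big|\,\varrho(dx).
\end{equation}
\end{enumerate}
Hyperbolic and singular hyperbolic attractors are of type (b), see Section \ref{sec:srb}. We assume nothing about the flow outside $\bigcup_\iota D^\iota$.

\subsection{The random perturbation}

Let $B$ be a standard Brownian motion in $\RR^{d'}$ and $\nu$ a L\'evy measure on $\RR^{d'}$. Let $\nN$ be an independent Poisson random measure with intensity $dt\otimes\nu(dz)$, and $\widetilde\nN$ its compensated version. We consider
\begin{equation}\label{eq:sde}
\begin{aligned}
dX^\e_t={}&f(X^\e_t)\,dt+\e b(X^\e_t,\e)\,dt+\e\Sigma(X^\e_t)\,dB_t\\
&+\int_{|z|\le1}G(X^\e_{t-},\e z)\,\widetilde\nN(dt,dz)+\int_{|z|>1}G(X^\e_{t-},\e z)\,\nN(dt,dz).
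\end{aligned}
\end{equation}

\noindent\textbf{(S.1)} The tail $h(r)=\nu(|z|\ge r)$ is regularly varying at infinity with index $-\alpha<0$. As $r\to\infty$, the measures $\nu(r\,\cdot)/h(r)$ converge to a measure $\mu$ on $\RR^{d'}\setminus\{0\}$, weakly on each set $\{|z|>\delta\}$. Thus $\mu(|z|>\delta)=\delta^{-\alpha}$. We put $h_\e=h(1/\e)$.

\medskip\noindent\textbf{(S.2)} The maps $b$ and $G$ are continuous. The maps $\Sigma$ and $b(\cdot,\e)$ are locally Lipschitz, uniformly in $\e\in[0,1]$. There is a locally Lipschitz matrix function $\Phi$ such that for every $R$, all $|x|,|y|\le R$ and all $|z|\le1$,
\[
|G(x,z)-G(y,z)|\le C_R|z||x-y|,\qquad |G(x,z)-\Phi(x)z|\le C_R|z|^2 .
\]

This covers It\^o, Stratonovich and Marcus equations with smooth coefficients, as well as truncated jumps. Equation \eqref{eq:sde} has a unique strong Markov solution up to explosion. After explosion it is sent to a cemetery state, at which all test functions vanish.

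The last assumption concerns only attractors of type (b).

\medskip\noindent\textbf{(S.3)} Let $x$ belong to such an attractor, let $\xi\in\RR^d$, and put $\xi_t=(D\vp_t(x)^{-1})^*\xi$. If $\xi_t\to0$ as $t\to\infty$ and
\[
\Sigma(\vp_t(x))^*\xi_t=0,\qquad\langle\xi_t,\Phi(\vp_t(x))z\rangle=0\qquad\text{for all }t\ge0,\ z\in\supp\nu,
\]
then $\xi=0$.

\medskip
Decaying solutions of the adjoint equation $\dot\xi_t=-Df(\vp_t(x))^*\xi_t$ correspond to unstable modes of the flow, so (S.3) says that the noise acts on each of these modes. It certainly holds if $\Phi(x)\supp\nu$ and the columns of $\Sigma(x)$ span $\RR^d$ at each point of the attractor.

\subsection{The main result and examples}

Call an integer $k\ge1$ \emph{admissible} for $K^\iota$ if there are open neighborhoods $O_0,\dots,O_{k-1}$ of $K^\iota$ with compact closures in $D^\iota$, and compact sets $A_1,\dots,A_{k-1}\subset D^\iota$, such that
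\begin{equation}\label{eq:adm}
\{x+G(x,z)\colon x\in O_{j-1},\ z\in\RR^{d'}\}\subset A_j,\qquad A_j^+\subset O_j,\qquad 1\le j<k.
\end{equation}
In words, fewer than $k$ jumps cannot bring the system near $\partial D^\iota$. The value $k=1$ is always admissible. The sets $O_j$ increase, because $G(x,0)=0$.

Choose an admissible $k_\iota$ for each $\iota$. For $y\in K^\iota$, increments $z_i$ and waiting times $s_i\ge0$ put
\begin{equation}\label{eq:chain}
Y_1=y+G(y,z_1),\qquad Y_{i+1}=\vp_{s_i}(Y_i)+G(\vp_{s_i}(Y_i),z_{i+1}),\quad 1\le i<k_\iota,
\end{equation}
and define the measure
\begin{equation}\label{eq:Q}
Q^\iota(U)=\int\ind\{Y_{k_\iota}\in U\}\,P^\iota(dy)\prod_{i=1}^{k_\iota}\mu(dz_i)\prod_{i=1}^{k_\iota-1}ds_i .
\end{equation}
We show in Section \ref{sec:first} that $q_\iota:=Q^\iota(\RR^d\setminus D^\iota)$ is finite.

Let $k_*=\max_\iota k_\iota$. Call $\iota$ \emph{slow} if $k_\iota=k_*$, and \emph{fast} otherwise. Suppose that every fast state leads to a slow one along arrows $\iota\to j$ with $Q^\iota(D^j)>0$. Consider the discrete chain with transition probabilities $Q^\iota(D^j)/q_\iota$, $j\ne\iota$, stopped at the slow states. Let $\pi_{\iota j}$ be the probability that it ends in $j$ when started in $\iota$. We denote by $m=(m_t)_{t\ge0}$ the continuous-time Markov chain on the slow states with the jump rates
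\begin{equation}\label{eq:gen}
\mathcal Q_{\iota j}=\sum_{\ell\ne\iota}Q^\iota(D^\ell)\,\pi_{\ell j},\qquad j\ne\iota .
\end{equation}
If all $k_\iota$ are equal, there are no fast states and $\mathcal Q_{\iota j}=Q^\iota(D^j)$. Finally, let $\mathfrak i(x)=\iota$ for $x\in D^\iota$, and $\mathfrak i(x)=0$ elsewhere.

\begin{thm}\label{thm:main}
Assume \textup{(D.1--2)} and \textup{(S.1--3)}. Suppose that every fast state leads to a slow one and that
\begin{equation}\label{eq:null}
Q^\iota\Big(\RR^d\setminus\bigcup_{\ell=1}^\kappa D^\ell\Big)=0,\qquad\iota=1,\dots,\kappa .
\end{equation}
Let $X^\e_0=x\in D^{\iota_0}$, let $m_0$ have the law $\pi_{\iota_0\,\cdot}$, and put $\bar X^\e_t=X^\e_{t/h_\e^{k_*}}$. Then for $0<t_1<\dots<t_n$ the following statements hold as $\e\to0$.
\begin{enumerate}
\item The vector $(\mathfrak i(\bar X^\e_{t_i}))_{i\le n}$ converges in law to $(m_{t_i})_{i\le n}$.
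\item Let $r_\e\to0$ and $r_\e h_\e^{-k_*}/\log(1/\e)\to\infty$, and let $\psi_1,\dots,\psi_n\in C_b(\RR^d)$. Jointly with statement 1,
\[
\Big(\frac1{2r_\e}\int_{t_i-r_\e}^{t_i+r_\e}\psi_i(\bar X^\e_s)\,ds\Big)_{i\le n}\ \xrightarrow{\ d\ }\ \Big(\int\psi_i\,dP^{m_{t_i}}\Big)_{i\le n}.
\]
If all slow attractors are of type \textup{(a)}, it suffices that $r_\e\to0$ and $r_\e h_\e^{-k_*}\to\infty$.
\end{enumerate}
\end{thm}

For attractors of type (a) and $k_\iota\equiv1$, statement 1 is the first assertion of the main theorem of \cite{HP}, for the equations covered by (S.2). The second assertion there, on the position at a uniformly randomized time, follows from statement 2 by taking expectations. The hyperbolicity, transversality and dissipativity assumptions of \cite{HP} are not needed. We make no claim about time scales $h_\e^{-k}$ with $k$ larger than every admissible integer.

\begin{exa}
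Let $f$ satisfy Axiom A on a ball which absorbs all orbits and on whose boundary $f$ points inward. It has finitely many attracting basic sets, each a sink, a stable cycle or a hyperbolic attractor, and their domains cover Lebesgue almost every point \cite{BR}. Let $d'=d$ and $G(x,z)=\Phi(x)z$, with $\Phi$ invertible on the attractors, and let $\mu$ be absolutely continuous. Then $\supp\nu$ spans $\RR^d$, which gives (S.3). With $k_\iota\equiv1$ the measures $Q^\iota$ are absolutely continuous, which gives \eqref{eq:null}. So Theorem \ref{thm:main} applies to every such flow. The noise may be a rotation invariant stable process, or a lattice process with $\nu=\sum_{z\in\ZZ^d\setminus\{0\}}|z|^{-d-\alpha}\delta_z$.
\end{exa}

\begin{exa}
Consider the Lorenz equations together with a bistable variable,
\[
\dot u_1=10(u_2-u_1),\quad\dot u_2=28u_1-u_2-u_1u_3,\quad\dot u_3=u_1u_2-\tfrac83u_3,\quad\dot v=c(v-v^3).
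\]
The Lorenz attractor $\mathcal L$ is singular hyperbolic \cite{Tu,APPV}. Let $P$ be its SRB measure. For large $c$ the sets $K^\pm=\mathcal L\times\{\pm1\}$ are of type (b), with the $v$-axis added to $E$. Take $b=0$, $\Sigma=0$, the scalar noise $\nu(dz)=\frac\alpha2|z|^{-1-\alpha}dz$ with $0<\alpha<2$, and
\[
G((u,v),z)=(c_0\tanh z,\,0,\,0,\,u_1z).
\]
Here $c_0>0$ is so small that a jump from $\mathcal L$ stays in the domain of attraction of $\mathcal L$.

We check (S.3), writing $\xi^i$ for the components of $\xi_t$. Since $\dot\xi^4=2c\xi^4$, a decaying solution has $\xi^4\equiv0$. Orthogonality to the noise then gives $\xi^1\equiv0$, and hence
\[
\tfrac12\tfrac{d}{dt}\big((\xi^2)^2+(\xi^3)^2\big)=(\xi^2)^2+\tfrac83(\xi^3)^2\ge0 .
\]
So $\xi=0$. This is the adjoint form of the contraction behind the synchronization of Lorenz systems \cite{PC}. With $k_\pm=1$, condition \eqref{eq:null} holds because $\mu=\nu$ has no atoms. On the time scale $\e^{-\alpha}$ the system therefore switches between the two strange attractors at the rate
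\[
Q^\pm(D^\mp)=\frac12\int|u_1|^\alpha\,P(du).
\]
This is positive, since the only invariant probability measure carried by $\{u_1=0\}$ is the point mass at the origin.

If $u_1z$ is truncated to $[-a,a]$ with $\frac12<a<1$, then $k_\pm=2$ is admissible. Condition \eqref{eq:null} persists for small $c_0$: at most one value of $z_2$ leads to $v=0$, unless $|v|=a$ before the second jump, and this happens for at most one $s_1$. The switching now takes place on the time scale $\e^{-2\alpha}$.

Finally, return to the untruncated $G$ and move $c_0\tanh z$ to the third component. All hypotheses except (S.3) remain valid, with the same positive rates. But the solution started at $(0,0,0,1)\in K^+$ keeps $u_1=u_2=0$ and $v=1$ forever. Thus (S.3) cannot be omitted.
\end{exa}

\section{Proof}

In Sections \ref{sec:prel}--\ref{sec:first} we fix one attractor and drop the index $\iota$. We write $X=X^\e$ and $P\psi=\int\psi\,dP$, and fix $0<p<\min(\alpha,1)$.

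\subsection{Preliminary results on the small noise dynamics}\label{sec:prel}

Each of our local statements concerns paths which stay in a bounded set with probability tending to one. In its proof we may therefore multiply $f,b,\Sigma,G$ by a smooth compactly supported function of $x$ which equals one on a sufficiently large ball. We do so without further mention. The bounds in (S.2) are then global, and $\vp_t$ has bounded first and second derivatives for each $t\in\RR$.

A path $(x_t)$ on a time interval is an \emph{$\eta$-orbit} if $|x_{t+s}-\vp_s(x_t)|\le\eta$ whenever $0\le s\le1$ and $t$, $t+s$ lie in that interval.

\begin{lem}\label{lem:orbit}
Let $A\subset D$ be compact, $O\supset A^+$ open, and $U$ a neighborhood of $K$. There are $\eta,S>0$ such that every $\eta$-orbit starting in $A$ stays in $O$, and lies in $U$ from time $S$ on.
\end{lem}

Put $\beta_s=D\vp_s(x)^{-1}\Phi(\vp_s(x))$ and $\gamma_s=D\vp_s(x)^{-1}\Sigma(\vp_s(x))$. The linearized noise, pulled back to time zero, is
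\begin{align*}
W_T(x)={}&\int_0^TD\vp_s(x)^{-1}b(\vp_s(x),0)\,ds+\int_0^T\gamma_s\,dB_s\\
&+\int_0^T\!\!\int_{|z|\le1}\beta_sz\,\widetilde\nN(ds,dz)+\int_0^T\!\!\int_{|z|>1}\beta_sz\,\nN(ds,dz).
\end{align*}
For $\delta\in(0,1)$ let $X^{(\delta)}$ solve \eqref{eq:sde} with the jumps $|\e z|>\delta$ deleted.

\begin{lem}\label{lem:noise}
Let $T>0$. The following statements hold uniformly in $x$.
\begin{enumerate}
\item For $1\le M\le\e^{-2}$ we have $\PP_x(\sup_{t\le T}|X_t-\vp_t(x)|>\e M)\le C_TM^{-p/2}$.
\item As $\e\to0$, $\e^{-1}(X_T-\vp_T(x))-D\vp_T(x)W_T(x)\to0$ in probability. Moreover $x\mapsto W_T(x)$ is continuous in probability, and $\EE|W_T(x)|^{p/4}\le C_T$.
\item Let $\eta,M>0$. For every sufficiently small $\delta$, all $\e\le\e_0(\delta)$ and all $t\ge0$, the path $X^{(\delta)}$ is an $\eta$-orbit on $[0,t]$ with probability at least $1-(t+1)\e^M$.
\end{enumerate}
\end{lem}

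Both lemmas are of a standard kind and are proved in the Appendix.

\subsection{The entropy of zero-noise limits}

In this section $K$ is of type (b). Replacing the unit of time by an integer multiple affects neither the form of \eqref{eq:sde} nor \eqref{eq:ent} and (S.3). So we may assume that $g=\vp_1$ satisfies
\begin{equation}\label{eq:dom}
\|Dg|_{E_y}\|\le\tfrac14,\qquad|Dg(y)v|\ge4\|Dg|_{E_y}\|\,|v|\qquad(y\in K,\ v\in F_y).
\end{equation}
Let $\Pi^E_y$ and $\Pi^F_y$ be the projections of the splitting.

We sample $X$ at integer times and suppress rare large deviations. Let $x_0$ be independent of the noise. Given $x_n$, solve \eqref{eq:sde} on $[n,n+1]$ starting from $x_n$. Let $x_{n+1}$ be the endpoint if it is within $\sqrt\e$ of $g(x_n)$, and let $x_{n+1}=g(x_n)$ otherwise. We call $(x_n)$ the \emph{truncated chain}. By Lemma \ref{lem:noise}.1 the second case has conditional probability at most $C\e^{p/4}$, and
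\begin{equation}\label{eq:zeta}
x_{n+1}=g(x_n)+\e\zeta_{n+1},\qquad|\e\zeta_{n+1}|\le\sqrt\e,\qquad\EE\big[|\zeta_{n+1}|^{p/4}\,\big|\,x_0,\dots,x_n\big]\le C .
\end{equation}

\begin{prp}\label{prp:ent}
Along a sequence $\e\to0$, let $\dist(x_0,K)$ be bounded by constants tending to zero, and let $N=N_\e$ satisfy $N/\log(1/\e)\to\infty$. If $\frac1N\sum_{n<N}\operatorname{Law}(x_n)$ converges weakly to an invariant measure $\varrho$ on $K$, then $\varrho$ satisfies \eqref{eq:ent}.
\end{prp}

We write $H$ for Shannon entropy, $\lfloor\cdot\rfloor$ for the componentwise integer part, and $[x]=\lfloor x/\e\rfloor$. Besides the chain rule and concavity we use two facts. A variable which is determined by the conditioning up to $C$ possibilities has conditional entropy at most $\log C$. Further, for a random vector $V$ in $\RR^d$,
\begin{equation}\label{eq:gibbs}
H(\lfloor V\rfloor)\le C+(d+1)\,\EE\log(1+|V|).
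\end{equation}
This is Gibbs' inequality for weights proportional to $(1+|j|)^{-d-1}$, $j\in\ZZ^d$.

For $r>0$ cover $K$ by finitely many open balls with centers in $K$, radii at most $r$ and $\varrho$-null boundaries. Make them disjoint. Each resulting \emph{cell} has a $\varrho$-null boundary, and we label it by the center of its ball. By \eqref{eq:zeta}, Lyapunov stability and Lemma \ref{lem:orbit}, applied to the chain interpolated by the flow, $\sup_n\dist(x_n,K)$ is bounded by constants tending to zero. So for small $\e$ every $x_n$ lies in a cell. Let $y_n\in K$ be the label of this cell, so that $|x_n-y_n|\le r$. Put
\[
\aA_n=\sigma([x_0],y_0,\dots,y_n).
\]
Below, $T_0<T$ are positive integers. Constants $C$ do not depend on $\e,n,r,T_0,T$ unless this is indicated.

The first lemma shows that, once the itinerary is known, the stable coordinate carries a bounded amount of information.

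\begin{lem}\label{lem:thin}
For small $r$ and $\e\le\e_0(r)$ we have $H\big([x_n]\,\big|\,\aA_n,[\Pi^F_{y_n}x_n]\big)\le C$ for all $n$.
\end{lem}

\begin{proof}
Let $(x'_j)_{j\le n}$ be a conditionally independent copy of $(x_j)_{j\le n}$, given $\aA_n$ and $[\Pi^F_{y_n}x_n]$. Put
\[
v_j=x_j-x'_j,\qquad s_j=|\Pi^E_{y_j}v_j|,\qquad u_j=|\Pi^F_{y_j}v_j|,\qquad\Delta_j=|\zeta_j|+|\zeta'_j|.
\]
Both $x_j$ and $x_j'$ are within $r$ of $y_j$. Hence
\[
|v_{j+1}-Dg(y_j)v_j|\le Cr|v_j|+\e\Delta_{j+1},
\]
and $|y_{j+1}-g(y_j)|\le Cr$ if $\sqrt\e\le r$. Let $a=\|Dg|_{E_{y_j}}\|$, which is bounded away from zero. By \eqref{eq:dom} and the continuity of the splitting, there is $\omega=\omega(r)\to0$ such that
\begin{align*}
s_{j+1}&\le as_j+\omega(s_j+u_j)+C\e\Delta_{j+1},\\
u_{j+1}&\ge4au_j-\omega(s_j+u_j)-C\e\Delta_{j+1}.
\end{align*}
For $2\omega\le a$ this gives $s_{j+1}-u_{j+1}\le2a(s_j-u_j)+C\e\Delta_{j+1}$, and so
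\[
(s_{j+1}-u_{j+1})^+\le\tfrac12(s_j-u_j)^++C\e\Delta_{j+1}.
\]
The conditioning ensures $|v_0|\le\sqrt d\,\e$ and $u_n\le\sqrt d\,\e$. Therefore
\[
|v_n|\le(s_n-u_n)^++2u_n\le C\e\Big(1+\sum_{j=1}^n2^{j-n}\Delta_j\Big).
\]
As $p/4<1$, \eqref{eq:zeta} yields $\EE|v_n/\e|^{p/4}\le C$. By conditional independence, the entropy in question does not change if we also condition on $[x'_n]$. It is thus at most $H([x_n]-[x'_n])$, which is bounded by \eqref{eq:gibbs}.
\end{proof}

Next we compare the information created and lost during a time $T$. For $y\in K$ let $\sigma_i$ be the singular values of $D\vp_T|_{F_y}$, and let $\Upsilon$ be uniform on $[0,1]^d$ and independent of the noise. Put
\[
\Lambda_T(y)=\sum_i\log^+\frac1{\sigma_i},\qquad I_{T_0,T}(y)=H\big(\lfloor D\vp_T(y)W_{T_0}(y)+\Upsilon\rfloor\big).
\]
The function $\Lambda_T$ is continuous. Thanks to $\Upsilon$, the probabilities entering $I_{T_0,T}(y)$ are continuous in $y$, so $I_{T_0,T}$ is nonnegative and lower semicontinuous. Replacing $\Upsilon$ by any constant vector changes $I_{T_0,T}(y)$ by at most $C$.

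\begin{lem}\label{lem:block}
There is a constant $C(T_0)$, independent of $T$, such that for $r\le r_0(T)$, $\e\le\e_0(r,T)$ and all $n$,
\[
H([x_{n+T}]\,|\,\aA_n)\ge H([x_n]\,|\,\aA_n)+\EE(I_{T_0,T}-\Lambda_T)(y_n)-C(T_0).
\]
\end{lem}

\begin{proof}
We work conditionally on an atom of $\aA_n$, so that $y=y_n$ is fixed. Let $\sA=D\vp_T(y)$. Form $W'=W_{T_0}(y)$ and $W''=W_T(y)-W_{T_0}(y)$ from the noise after time $n$. Then $x_n$, $W'$ and $W''$ are independent. Define $\tilde x$ and $R$ by
\[
\tilde x=\vp_T(x_n)+\e\sA W',\qquad x_{n+T}=\tilde x+\e\sA W''+\e R .
\]
By Lemma \ref{lem:noise}.2, $R\to0$ in probability as $r,\e\to0$, uniformly in $n$ and in the atom. By the same lemma and \eqref{eq:zeta}, $\EE|R|^{p/4}\le C_T$. Hence $\EE\log(1+|R|)\le1$ for small $r$ and $\e$. Now $[\tilde x]$ is determined by $[x_{n+T}]$, $W''$ and $\lfloor R\rfloor$ up to $C$ possibilities, so
\begin{equation}\label{eq:b1}
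H([\tilde x])=H([\tilde x]\,|\,W'')\le H([x_{n+T}])+C .
\end{equation}
Since $W'$ is independent of $x_n$, we also have
\begin{equation}\label{eq:b2}
H([\tilde x]\,|\,[x_n])\ge H([\tilde x]\,|\,x_n)\ge I_{T_0,T}(y)-C .
\end{equation}

We now reconstruct $x_n$ from $[\tilde x]$. Write $\e[\tilde x]=\tilde x-\e\vartheta$ with $\vartheta\in[0,1)^d$. By the mean value formula,
\[
\vp_{-T}(\e[\tilde x])=x_n+\e\,\mathsf B\,(\sA W'-\vartheta),\qquad\|\mathsf B-\sA^{-1}\|\le C_T\big(r+\e(1+|W'|)\big),
\]
where $\mathsf B$ is the average of $D\vp_{-T}$ over the segment from $\vp_T(x_n)$ to $\e[\tilde x]$. For small $r$ and $\e$ it follows that
\[
\e^{-1}x_n=\e^{-1}\vp_{-T}(\e[\tilde x])+\sA^{-1}\vartheta+V,\qquad|V|\le2(1+|W'|)^2 .
\]
Apply $\Pi^F_y$ to the three terms on the right. The first is a function of $[\tilde x]$. The second becomes $(\sA|_{F_y})^{-1}\Pi^F_{\vp_T(y)}\vartheta$. It lies in a fixed ellipsoid in $F_y$ with semi-axes $C/\sigma_i$, which meets at most $Ce^{\Lambda_T(y)}$ unit lattice cubes. The integer part of the third has entropy at most $C(T_0)$ by \eqref{eq:gibbs}. Hence $H([\Pi^F_yx_n]\,|\,[\tilde x])\le\Lambda_T(y)+C(T_0)$, and
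\begin{equation}\label{eq:b3}
H([x_n]\,|\,[\tilde x])\le\Lambda_T(y)+C(T_0)+H([x_n]\,|\,[\Pi^F_yx_n]).
\end{equation}
Insert \eqref{eq:b1}--\eqref{eq:b3} into the identity
\[
H([\tilde x])=H([x_n])+H([\tilde x]\,|\,[x_n])-H([x_n]\,|\,[\tilde x]),
\]
all of whose terms are finite. Averaging over the atoms and using Lemma \ref{lem:thin} completes the proof.
\end{proof}

Let $\chi^+(x)$ be the sum of the positive Lyapunov exponents at $x$, counted with multiplicity. The next lemma is the only place where (S.3) enters.

\begin{lem}\label{lem:spread}
There are measurable functions $\mathsf p_n\colon K\to[0,1]$ such that for $\varrho$-almost every $x$ we have $\mathsf p_n(x)\uparrow1$ and, for all $n\ge1$,
\[
\liminf_{T\to\infty}\frac1TI_{n,T}(x)\ge\mathsf p_n(x)\chi^+(x).
\]
\end{lem}

\begin{proof}
Apply Oseledets' theorem to the cocycle $(D\vp_t^{-1})^*$, whose exponents are the negatives of those of $D\vp_t$. For almost every $x$, the vectors $\xi$ for which $\xi_t$ decays exponentially form a subspace $U_x$. It is measurable in $x$ and invariant under the cocycle, and it has a basis $\xi^{(1)},\dots,\xi^{(u)}$ with
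\begin{equation}\label{eq:osel}
\frac1T\log\prod_{i=1}^u|\xi^{(i)}_T|\to-\chi^+(x).
\end{equation}
The function $s\mapsto\beta_s$ is locally Lipschitz. Let $\beta'_s$ be its derivative where this exists, and zero elsewhere. Put
\[
U_{x,n}=\{\xi\in U_x\colon\gamma_s^*\xi=0\text{ for }0\le s\le n\}.
\]
Let $\Omega_n(x)$ be the event that the orthogonal projections onto $U_{x,n}$ of the vectors $\beta'_sz$ span $U_{x,n}$, where $(s,z)$ runs through the atoms of $\nN$ with $s\le n$. These events increase with $n$. Let $\mathsf p_n(x)=\PP(\Omega_n(x))$.

\smallskip\emph{Step 1: $\mathsf p_n(x)>0$ for large $n$.} The spaces $U_{x,n}$ decrease, so they equal some $U'$ for all large $n$. Let $\xi\in U'$ and suppose that $\langle\xi,\beta'_sz\rangle=0$ for $ds\otimes\nu$-almost all $(s,z)$. Then for $\nu$-almost every $z$ the function
\[
s\mapsto\langle\xi,\beta_sz\rangle=\langle\xi_s,\Phi(\vp_s(x))z\rangle
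\]
is constant. It tends to zero, so it vanishes. By continuity this holds for all $z\in\supp\nu$, and (S.3) gives $\xi=0$.

Thus the image of $ds\otimes\nu$ under the projection of $\beta'_sz$ onto $U'$ is not carried by a hyperplane, and its support contains a basis of $U'$. With positive probability, small disjoint neighborhoods of the basis vectors are all hit by atoms of $\nN$. This proves the claim.

\smallskip\emph{Step 2: $\mathsf p_n(x)\uparrow1$.} By Step 1 the sets $\{\mathsf p_l\ge1/l\}$, $l\ge1$, cover almost all of $K$. By Poincar\'e recurrence, almost every $x$ in such a set satisfies $\mathsf p_l(\vp_{jl}(x))\ge1/l$ for infinitely many $j$. The events $\Omega_l(\vp_{jl}(x))$, formed from the noise on $(jl,(j+1)l]$, are independent. By the cocycle property and the invariance of $U_x$, the $j$-th of them implies $\Omega_{(j+1)l}(x)$. The Borel--Cantelli lemma gives the claim.

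\smallskip\emph{Step 3: on $\Omega_n(x)$, the orthogonal projection of $W_n(x)$ onto $U_x$ has an absolutely continuous law.} The projected Brownian integral is independent of $\nN$. It is a nondegenerate Gaussian vector in the orthogonal complement of $U_{x,n}$ in $U_x$. By Fubini's theorem it therefore suffices to treat the projection $\Pi$ of the jump integrals onto $U_{x,n}$, assuming that this space is nonzero.

The event $\Omega_n(x)$ is the union over $j$ of the events that the atoms with $|z|>1/j$ already span. Fix $j$. Condition on the smaller jumps, and on the number $l$ and the sizes $z_1,\dots,z_l$ of the larger ones, listed in random order. Their times $s_1,\dots,s_l$ are independent and uniform on $[0,n]$. Up to a constant, the projected jump integral is
\[
\Theta(s_1,\dots,s_l)=\sum_{i=1}^l\Pi\beta_{s_i}z_i .
\]
The map $\Theta$ is Lipschitz, and its differential is surjective almost everywhere on the spanning event. By the coarea formula, the preimage of a null set meets this event in a null set. The claim follows.

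\smallskip\emph{Step 4: the entropy bound.} We may assume $\mathsf p_n(x)>0$ and $U_x\ne\{0\}$. By Step 3 there are events $\Omega'\subset\Omega_n(x)$, of probability arbitrarily close to $\mathsf p_n(x)$, on which the vector $(\langle\xi^{(i)},W_n(x)\rangle)_{i\le u}$ has a bounded density. We have
\[
\langle\xi^{(i)},W_n(x)\rangle=\langle\xi^{(i)}_T,D\vp_T(x)W_n(x)\rangle .
\]
If $D\vp_T(x)W_n(x)$ lies in a given unit cube, this number is confined to an interval of length $\sqrt d\,|\xi^{(i)}_T|$. By \eqref{eq:osel}, every unit cube thus has conditional probability at most $e^{-T\chi^+(x)+o(T)}$ given $\Omega'$. By concavity of entropy, $I_{n,T}(x)\ge\PP(\Omega')\,T\chi^+(x)-o(T)$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{prp:ent}]
Put $H_n=H([x_n]\,|\,\aA_n)$. The chain is bounded, so $0\le H_n\le C\log(1/\e)$. By the chain rule and Lemma \ref{lem:block},
\begin{align*}
H(y_{n+1},\dots,y_{n+T}\,|\,\aA_n)&\ge H([x_{n+T}]\,|\,\aA_n)-H_{n+T}\\
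&\ge H_n-H_{n+T}+\EE(I_{T_0,T}-\Lambda_T)(y_n)-C(T_0).
\end{align*}
The left side equals $\sum_{j=n}^{n+T-1}H(y_{j+1}\,|\,\aA_j)$. Summing over $n<N$ and dividing by $NT$ gives
\begin{equation}\label{eq:lower}
\frac1NH(y_1,\dots,y_{N+T})\ge\frac1{NT}\sum_{n<N}\EE(I_{T_0,T}-\Lambda_T)(y_n)-\frac{C(T_0)}T-\frac{C\log(1/\e)}N .
\end{equation}

For an upper bound we use Misiurewicz's argument from the proof of the variational principle \cite{Wa}. Fix $l$, cut the word into blocks of length $l$ in each of the $l$ possible ways, and average. This gives
\[
H(y_1,\dots,y_{N+T})\le\frac1l\sum_{n<N}H(y_n,\dots,y_{n+l-1})+C(l,r,T).
\]
By \eqref{eq:zeta}, the average over $n<N$ of the laws of $(x_n,\dots,x_{n+l-1})$ converges to the law of $(x,g(x),\dots,g^{l-1}(x))$ under $\varrho$. The cells have $\varrho$-null boundaries, so the averaged laws of the label words converge as well. Using concavity, and then letting $l\to\infty$, we see that the upper limit of the left side of \eqref{eq:lower} is at most $\fh(\varrho)$.

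Let $y(x)$ be the label of the cell containing $x$. Passing to the limit $\e\to0$ in \eqref{eq:lower} yields
\[
\fh(\varrho)\ge\frac1T\int(I_{T_0,T}-\Lambda_T)(y(x))\,\varrho(dx)-\frac{C(T_0)}T .
\]
Let $r\to0$. By semicontinuity and Fatou's lemma we may replace $y(x)$ by $x$. Next let $T\to\infty$. By Oseledets' theorem, $\Lambda_T/T$ converges boundedly to the sum $\chi^-$ of the absolute values of the negative exponents along $F$. Lemma \ref{lem:spread} and Fatou's lemma give $\fh(\varrho)\ge\int(\mathsf p_{T_0}\chi^+-\chi^-)\,d\varrho$. Finally let $T_0\to\infty$. The exponents along $E$ are negative, so $\chi^+-\chi^-$ is the sum of all exponents along $F$. Its integral is the right side of \eqref{eq:ent}.
\end{proof}

\subsection{Time averages in a domain of attraction}

\begin{thm}\label{thm:erg}
Assume \textup{(D.1--2)} and \textup{(S.1--3)}. Let $w=w_\e$ satisfy $w\to\infty$ and $wh_\e\to0$. If $K$ is of type \textup{(b)}, assume also $w/\log(1/\e)\to\infty$. Then for compact $A\subset D$ and $\psi\in C_b(\RR^d)$,
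\[
\lim_{\e\to0}\,\sup_{x\in A}\,\EE_x\Big|\frac1w\int_0^w\psi(X_t)\,dt-P\psi\Big|=0 .
\]
\end{thm}

The logarithm cannot be improved here. By Lemma \ref{lem:noise}.1 and Gronwall's lemma, a solution started on an unstable periodic orbit in $K$ follows it for a time $c\log(1/\e)$, with some $c>0$ and with probability tending to one.

\begin{proof}
Choose integers $N\to\infty$ with $N=o(w)$ and $N\le\log^2(1/\e)$, and with $N/\log(1/\e)\to\infty$ in case (b). We first show that for every compact $A\subset D$
\begin{equation}\label{eq:mean}
\sup_{x\in A}\Big|\EE_x\frac1N\int_0^N\psi(X_t)\,dt-P\psi\Big|\to0 .
\end{equation}
Take any sequence $\e\to0$ and any starting points in $A$. By Lemma \ref{lem:noise}.1 with $T=2$, applied at integer times, $X$ is a $C\sqrt\e$-orbit on $[0,2N]$ with probability $1-O(N\e^{p/4})$. By Lemma \ref{lem:orbit}, its distance from $K$ on $[\sqrt N,2N]$ then tends to zero uniformly. So the mean occupation measures in \eqref{eq:mean} converge along a subsequence to a probability measure $\varrho$ on $K$. The orbit property shows that $\varrho$ is $\vp$-invariant. In case (a) this gives $\varrho=P$.

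In case (b), let $s$ be an independent time, uniform on $[\sqrt N,\sqrt N+1]$. Start the truncated chain at $x_0=X_s$ and drive it by the noise after time $s$. On the exceptional event where $X$ is not a $C\sqrt\e$-orbit on $[0,s]$, take for $x_0$ a fixed point of $K$ instead. With probability tending to one, $x_n=X_{s+n}$ for all $n\le N$. Hence $\frac1N\sum_{n<N}\operatorname{Law}(x_n)\to\varrho$. Proposition \ref{prp:ent} and (D.2) give $\varrho=P$. This proves \eqref{eq:mean}.

Since $wh_\e\to0$, for each fixed $\delta$ we have $X=X^{(\delta)}$ on $[0,w]$ with probability tending to one. Lemmas \ref{lem:orbit} and \ref{lem:noise}.3, with $M=\alpha+1$, therefore provide a compact $A'\subset D$ which contains $X_t$ for all $t\le w$ with probability tending to one, uniformly in $x\in A$.

Let $Z_j$ be the average of $\psi(X_t)$ over $[jN,(j+1)N]$, for $0\le j<\lfloor w/N\rfloor$. Let $\hat Z_j$ be its conditional expectation given the past at time $jN$. The $Z_j-\hat Z_j$ are bounded martingale differences, so their arithmetic mean has second moment $O(N/w)$. By \eqref{eq:mean} for $A'$, we have $\hat Z_j\to P\psi$ uniformly on $\{X_{jN}\in A'\}$. The last incomplete block contributes $O(N/w)$, and the theorem follows.
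\end{proof}

\subsection{The first run of large jumps}\label{sec:first}

Let $k=k_\iota$, and let $O_j$, $A_j$ be as in \eqref{eq:adm}. Choose a compact neighborhood $A_0$ of $K$ with $A_0^+\subset O_0$. Lemma \ref{lem:orbit} gives $\eta,S>0$ such that for $0\le j<k$
\begin{equation}\label{eq:trap}
\text{an $\eta$-orbit starting in $A_j$ stays in $O_j$, and lies in $A_0$ from time $S$ on.}
\end{equation}
Fix $\delta$ so small that Lemma \ref{lem:noise}.3 holds with $M=\alpha k+1$, and that a flow line interrupted by one jump $G(\cdot,z)$ with $|z|\le\delta$ is an $\eta$-orbit.

Define $\hat Q\le Q$ by restricting the integral \eqref{eq:Q} to $|z_i|>\delta$ and $s_i\le S$ for all $i$. Its total mass is $\hat q=\delta^{-\alpha k}S^{k-1}$. We claim that
\begin{equation}\label{eq:QQ}
\hat Q=Q\quad\text{on }\RR^d\setminus D .
\end{equation}
Indeed, if some $s_i>S$, then the path \eqref{eq:chain} returns to $A_0$ and fewer than $k$ jumps remain. If some $|z_i|\le\delta$, then the path consists of $\eta$-orbits separated by $k-1$ jumps. In both cases $Y_k\in O_{k-1}$ by \eqref{eq:adm} and \eqref{eq:trap}. This proves \eqref{eq:QQ}, and hence $q_\iota<\infty$.

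Call a jump \emph{large} if $|\e z|>\delta$. We divide time into \emph{cycles}. A cycle begins with the wait for its first large jump. It ends \emph{successfully} at its $k$-th large jump, provided that the $k-1$ gaps between its large jumps are at most $S$. Otherwise it ends as soon as a time $S$ has passed after one of its large jumps without a further one. The next cycle then begins. Let $\theta$ be the end of the first successful cycle. This is a stopping time.

\begin{prp}\label{prp:first}
For every compact $A\subset D$ there is a compact $A'\subset D$ such that, uniformly in $x\in A$, we have $\PP_x(X_t\in A'\text{ for all }t<\theta)\to1$ and
\[
\EE_x\big[e^{-uh_\e^k\theta}\psi(X_\theta)\big]\to\frac1{\hat q+u}\int\psi\,d\hat Q,\qquad u\ge0,\ \psi\in C_b(\RR^d).
\]
\end{prp}

\begin{proof}
The flow takes $A$ into the interior of $A_0$ in a fixed time. With probability tending to one, no large jump occurs during this time and $X$ follows the flow, by Lemma \ref{lem:noise}.1. So we may assume $A=A_0$.

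\smallskip\emph{Step 1: the time.} Large jumps occur at the rate $\lambda=\nu(|z|>\delta/\e)\sim\delta^{-\alpha}h_\e$. The cycles are independent, and each succeeds with probability $a=(1-e^{-\lambda S})^{k-1}$. Let $J$ be the index of the first successful one. The initial waits are exponential with rate $\lambda$ and independent of $J$. So the sum of the first $J$ of them is exponential with rate $\lambda a\sim\hat qh_\e^k$. The rest of $\theta$ is at most $kSJ$, and $\EE J=O(h_\e^{1-k})$. Hence $h_\e^k\theta$ converges to the exponential law with rate $\hat q$, and $\EE\theta=O(h_\e^{-k})$.

\smallskip\emph{Step 2: confinement.} Condition on the large jumps. Between them $X$ evolves like $X^{(\delta)}$. By Lemma \ref{lem:noise}.3, the probability that one of these pieces before time $\theta$ is not an $\eta$-orbit is at most $\e^{\alpha k+1}\EE[\theta+kJ]$, which tends to zero. Outside this event, \eqref{eq:adm} and \eqref{eq:trap} show by induction that every cycle starts in $A_0$ and that its $j$-th large jump lands in $A_j$ for $j<k$. In particular $X_t\in O_{k-1}$ for all $t<\theta$.

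\smallskip\emph{Step 3: the starting point of a jump.} Let $\tau'$ be an independent exponential time whose rate $\lambda'$ is of exact order $h_\e$. We claim that
\begin{equation}\label{eq:exp}
\sup_{x\in A_0}\big|\EE_x\psi(X^{(\delta)}_{\tau'})-P\psi\big|\to0 .
\end{equation}
Put $w=\log^2(1/\e)$ and replace the density of $\tau'$ by its average on each interval $[jw,(j+1)w]$. The error in $L^1$ is $O(\lambda'w)$. We have $X^{(\delta)}_{jw}\in O_0$ except with probability $(jw+1)\e^{\alpha k+1}$, and the weighted sum of these errors over $j$ tends to zero. On each interval, $X^{(\delta)}$ agrees with the solution of \eqref{eq:sde} started from $X^{(\delta)}_{jw}$, except with probability at most $\lambda w$. So \eqref{eq:exp} follows from Theorem \ref{thm:erg} for the closure of $O_0$.

\smallskip\emph{Step 4: the landing point.} Let $\theta^-$ be the beginning of the successful cycle and $\tau$ its initial wait. Decompose according to the value of $J$. This shows that, given $(\theta^-,X_{\theta^-})$, the last cycle is a fresh cycle started at $X_{\theta^-}$ and conditioned to succeed. Under this conditioning the time $\tau$, the gaps, the jump sizes and the remaining noise are independent. The time $\tau$ is exponential with rate $\lambda$, and the gaps converge to the uniform law on $[0,S]$. By (S.1), the scaled sizes $\e z_i$ converge to the normalized restriction of $\mu$ to $\{|z|>\delta\}$.

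Weighting by $e^{-uh_\e^k\tau}$ changes the rate of $\tau$ to $\lambda'=\lambda+uh_\e^k$. By \eqref{eq:exp}, the position before the first large jump then converges in law to $P$. Between the $k$ jumps the process follows the flow up to an error which tends to zero in probability, and $Y_k$ in \eqref{eq:chain} is a continuous function of its arguments. Therefore, uniformly on $\{X_{\theta^-}\in A_0\}$,
\[
\EE_x\big[e^{-uh_\e^k\tau}\psi(X_\theta)\,\big|\,\theta^-,X_{\theta^-}\big]=\EE\big[e^{-uh_\e^k\tau}\big]\,\frac1{\hat q}\int\psi\,d\hat Q+o(1).
\]
Multiply by $e^{-uh_\e^k\theta^-}$ and take expectations. Since $0\le\theta-\theta^--\tau\le kS$, Steps 1 and 2 give the assertion.
\end{proof}

\subsection{Proof of Theorem \ref{thm:main}}

\paragraph{1. The embedded chain.}
We restore the index $\iota$. Put $\theta_0=0$ and $S_l=\mathfrak i(X_{\theta_l})$. If $S_l\ne0$, let $\theta_{l+1}-\theta_l$ be the time $\theta$ of Section \ref{sec:first} for the attractor $K^{S_l}$, formed from the noise after $\theta_l$. If $S_l=0$, stop.

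The domains are open and disjoint, so their boundaries lie outside $\bigcup_\ell D^\ell$. By \eqref{eq:null} each $D^j$ is thus a continuity set of $\hat Q^\iota$, and all but an arbitrarily small part of the mass of $\hat Q^\iota$ lies in the interior of a compact subset of $\bigcup_\ell D^\ell$. Proposition \ref{prp:first} is uniform on compact sets, so we may iterate it by the strong Markov property. It follows that the sequence $(h_\e^{k_*}\theta_l,S_l)_{l\ge0}$ converges in the sense of finite dimensional distributions.

The limit moves from $\iota$ to $j$ with probability $\hat Q^\iota(D^j)/\hat q_\iota$. Its holding time at $\iota$ is independent of the target. This time is exponential with rate $\hat q_\iota$ if $\iota$ is slow, and zero if $\iota$ is fast.

\paragraph{2. Finite dimensional distributions.}
By \eqref{eq:QQ} we have $\hat Q^\iota(D^j)=Q^\iota(D^j)$ for $j\ne\iota$. Every fast state leads to a slow one, so the limit visits slow states infinitely often and its renewal times tend to infinity. Deleting the visits to fast states, and then the steps from a state to itself, leaves the chain $m$ with the rates \eqref{eq:gen} and the initial law $\pi_{\iota_0\,\cdot}$. Almost surely none of the times $t_i>0$ is a renewal time of the limit.

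Hence, with probability tending to one, each window $[t_i-r_\e,t_i+r_\e]$ lies in a single interval $[h_\e^{k_*}\theta_{l_i},h_\e^{k_*}\theta_{l_i+1})$. The indices $l_i$ are tight, and $(S_{l_i})_{i\le n}$ converges in law to $(m_{t_i})_{i\le n}$. Now use the confinement statement of Proposition \ref{prp:first}. For every $\gamma>0$ there are compact sets $C^j\subset D^j$ such that, for small $\e$, with probability at least $1-\gamma$,
\begin{equation}\label{eq:window}
S_{l_i}\text{ is slow and }\bar X^\e_s\in C^{S_{l_i}}\qquad\text{for }|s-t_i|\le r_\e,\ i\le n .
\end{equation}
This holds for any $r_\e\to0$ and proves statement 1.

\paragraph{3. Time averages on the attractors.}
In the original time each window has length $2r_\e h_\e^{-k_*}$. Divide it into blocks of equal length $w$, with $w$ as in Theorem \ref{thm:erg}. One block will do if the length is at most $\log^2(1/\e)$. Otherwise take $w$ between $\log^2(1/\e)$ and $2\log^2(1/\e)$. If $s$ is the deterministic starting time of a block and $j$ is slow, then the Markov property and Theorem \ref{thm:erg} give
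\[
\EE_x\Big[\ind\{X_s\in C^j\}\,\Big|\frac1w\int_s^{s+w}\psi_i(X_t)\,dt-P^j\psi_i\Big|\Big]\to0,
\]
uniformly in $s$. Average over the blocks, use \eqref{eq:window}, and let $\gamma\to0$. We obtain
\[
\frac1{2r_\e}\int_{t_i-r_\e}^{t_i+r_\e}\psi_i(\bar X^\e_s)\,ds-P^{S_{l_i}}\psi_i\to0\quad\text{in probability}.
\]
Together with the convergence of $(S_{l_i})_{i\le n}$ this proves statement 2.\hfill$\square$

\section{Appendix}

\subsection{Proofs of Lemmas \ref{lem:orbit} and \ref{lem:noise}}

\begin{proof}[Proof of Lemma \ref{lem:orbit}]
Choose $\rho$ such that the $2\rho$-neighborhood of $K$ lies in $O\cap U\cap D$. By stability there is $\rho'<\rho$ such that the closed $\rho'$-neighborhood $V$ of $K$ has $V^+$ within distance $\rho$ of $K$. Choose $S$ such that $\vp_S(A\cup V)$ is within $\rho'/2$ of $K$. During a time $S$ an $\eta$-orbit stays within $C_S\eta$ of the true orbit. Take
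\[
C_S\eta<\min\big(\rho'/2,\ \dist(A^+,\RR^d\setminus O)\big).
\]
Then the $\eta$-orbit stays in $O$ up to time $S$. It lies in $V$ at the times $S,2S,\dots$, and within $2\rho$ of $K$ between these times.
\end{proof}

\begin{proof}[Proof of Lemma \ref{lem:noise}]
By (S.1), $\int_{|z|>1}|z|^p\,\nu(dz)<\infty$. By (S.2), $|G(x,z)|\le C|z|$ for $|z|\le1$. By Gronwall's lemma, $\sup_{t\le T}|X_t-\vp_t(x)|\le C_T\sup_{t\le T}|R_t|$, where $R_t=X_t-x-\int_0^tf(X_s)\,ds$.

1. A jump with $|z|>\sqrt M$ occurs before time $T$ with probability at most $CTM^{-p/2}$. Delete these jumps. The remaining ones satisfy $|\e z|\le1$, and Doob's inequality gives $\EE\sup_{t\le T}|R_t|^2\le C_T\e^2M$. Chebyshev's inequality completes the proof.

2. Fix $u\ge1$ and delete the jumps with $|z|>u$ from $X$ and $W$. This changes them with probability at most $Th(u)$. Then $V^\e_t=\e^{-1}(X_t-\vp_t(x))$ satisfies $\EE\sup_{t\le T}|V^\e_t|^2\le C_{T,u}$. The process $V_t=D\vp_t(x)W_t(x)$ solves the linear equation with drift $Df(\vp_t(x))V_t+b(\vp_t(x),0)$, diffusion coefficient $\Sigma(\vp_t(x))$ and jump coefficient $\Phi(\vp_t(x))z$. The process $V^\e$ solves the same equation, up to errors in these three coefficients which are bounded by
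\[
C\e(|V^\e_t|^2+|V^\e_t|)+o(1),\qquad C\e|V^\e_t|,\qquad C\e(|z|^2+|z||V^\e_{t-}|).
\]
By Doob's inequality the integrated errors tend to zero in $L^1$, in the supremum norm on $[0,T]$ and uniformly in $x$. Gronwall's lemma gives $V^\e_T-V_T\to0$ in $L^1$. By the It\^o isometry, the truncated $W_T(x)$ is uniformly $L^2$-continuous in $x$. Letting $u\to\infty$ proves the first two assertions. The tail bound of part 1 passes to the limit and gives the moment bound.

3. Consider $X^{(\delta)}$ on $[0,2]$ and compensate all its jumps. We have
\[
\int_{1<|z|\le\delta/\e}\big(|\e z|+|\e z|^2\big)\,\nu(dz)\le C\e^p .
\]
So each coordinate of $R$ is the sum of a drift of size $O(\e^p)$ and a martingale $L$ with $\langle L\rangle_2\le C\e^p$ and with jumps bounded by $c=C\delta$. For $u>0$ the processes
\[
\exp\big(\pm uL_t-c^{-2}(e^{uc}-1-uc)\langle L\rangle_t\big)
\]
are supermartingales. The choice $e^{uc}=\e^{-p}$ gives, for every $a>0$,
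\[
\PP\Big(\sup_{t\le2}|L_t|\ge a\Big)\le2e^{C/c^2}\e^{pa/c}.
\]
Take for $a$ a small multiple of $\eta$, and then $\delta$ so small that $pa/c>M$. Apply this estimate on each interval $[n,n+2]$ with $n\le t$. Outside the union of the exceptional events, $X^{(\delta)}$ is an $\eta$-orbit on $[0,t]$.
\end{proof}

\subsection{Hyperbolic and singular hyperbolic attractors satisfy (D.2)}\label{sec:srb}

As usual, both notions include topological transitivity.

Let $K$ be a hyperbolic attractor of a $C^2$ flow, with the splitting $E^s\oplus\RR f\oplus E^u$. Take $E=E^s$ and $F=\RR f\oplus E^u$. The norm estimates in (D.2) hold because $\|(D\vp_t|_F)^{-1}\|$ is bounded for $t\ge0$. Bowen and Ruelle \cite{BR} show that
\[
\fh(\varrho)-\int\log\big|\det D\vp_1|_{E^u}\big|\,d\varrho\le0
\]
for all invariant probability measures on $K$, with equality exactly for the SRB measure. The flow direction has exponent zero, so $E^u$ may be replaced by $F$ in the integral. Thus $K$ is of type (b).

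A singular hyperbolic attractor contains an equilibrium and has a splitting with the norm estimates in (D.2), where $\dim F\ge2$ and $D\vp_t$ expands the area of all planes in $F$ at a uniform exponential rate. For $C^2$ vector fields it carries a unique SRB measure \cite[Theorem 1]{LepY}; see \cite{APPV} for $d=3$. Every ergodic measure on it has a positive exponent. Moreover, by the proof of \cite[Lemma 2.1]{LepY}, such a measure is of one of two kinds. Either it sits on an equilibrium, has entropy zero, and violates \eqref{eq:ent}. Or the right side of \eqref{eq:ent} equals $\chi^+$, which is at least the entropy by Ruelle's inequality.

By ergodic decomposition, \eqref{eq:ent} is therefore equivalent to Pesin's formula $\fh(\varrho)=\int\chi^+d\varrho$. By Ledrappier and Young \cite{LedY}, a measure with a positive exponent almost everywhere satisfies this formula if and only if it is an SRB measure. So the attractor is of type (b).

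\end{document}
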